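# A short proof of the large deviation principle for renewal–reward processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zamparo proved large deviation bounds for renewal–reward processes in a separable Banach space, with no moment assumptions, by building on Cramér's theory in infinite dimensions. We give a short, self-contained proof of all parts of his theorem. One separation argument identifies the rate function and reduces the lower bound to the law of large numbers. One exponential estimate gives all the upper bounds. No large deviation theorem and no minimax theorem is used.

## 1. The theorem

Let $\mathcal X$ be a real separable Banach space, and give $\mathcal E=\mathbb R\times\mathcal X$ the maximum norm. Let $\xi=(S,X)$ be a random element of $\mathcal E$ with law $\mu$ and with $S>0$. Any dependence between $S$ and $X$ is allowed. For independent copies $\xi_i=(S_i,X_i)$ of $\xi$, put

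$$T_n=\sum_{i=1}^nS_i,\qquad Y_n=\sum_{i=1}^nX_i,\qquad N_t=\max\{n\ge0:T_n\le t\},\qquad W_t=Y_{N_t}.$$

Since $T_n\to\infty$ almost surely, $N_t$ is almost surely finite.

We write elements of the dual $\mathcal E^*$ as $\theta=(\zeta,\varphi)$, with $\theta(s,x)=\zeta s+\varphi(x)$. Define

$$\Lambda(\theta)=\ln\mathbb E e^{\theta(\xi)},\qquad J(z)=\sup_{\theta\in\mathcal E^*}\{\theta(z)-\Lambda(\theta)\},$$

$$\Upsilon(z)=\lim_{\delta\downarrow0}\ \inf_{\|z'-z\|<\delta}\ \inf_{\gamma>0}\ \gamma J(z'/\gamma).$$

By construction, $J$ and $\Upsilon$ are nonnegative and lower semicontinuous. For $\ell\in[0,\infty]$ let

$$I_\ell(w)=\inf_{\beta\in[0,1]}\{\Upsilon(\beta,w)+(1-\beta)\ell\}.$$

We use the convention $0\cdot\infty=0$, so $I_\infty=\Upsilon(1,\cdot)$. Finally, set

$$\ell_{\rm i}=-\liminf_{s\to\infty}\frac1s\ln\mathbb P(S>s),\qquad \ell_{\rm s}=-\limsup_{s\to\infty}\frac1s\ln\mathbb P(S>s),$$

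and write $I_{\rm i}=I_{\ell_{\rm i}}$ and $I_{\rm s}=I_{\ell_{\rm s}}$.

**Theorem** (Zamparo [12, Theorem 1.1]).

**(a)** $I_{\rm i}$ and $I_{\rm s}$ are lower semicontinuous and convex.

**(b)** For every open $G\subseteq\mathcal X$,
$$\liminf_{t\to\infty}\frac1t\ln\mathbb P(W_t/t\in G)\ge-\inf_GI_{\rm i}.$$

**(c)** For every compact $F\subseteq\mathcal X$,
$$\limsup_{t\to\infty}\frac1t\ln\mathbb P(W_t/t\in F)\le-\inf_FI_{\rm s}.$$

**(d)** Suppose $\ell_{\rm s}<\infty$ or $I_{\rm s}(0)<\infty$. Then the bound in (c) holds for open convex sets and for closed convex sets. If $\dim\mathcal X<\infty$, it holds for all Borel convex sets.

**(e)** Suppose $\dim\mathcal X<\infty$ and $\mathbb Ee^{\zeta S+\sigma\|X\|}<\infty$ for some $\zeta\le0$ and $\sigma>0$. Then $I_{\rm i}$ and $I_{\rm s}$ have compact level sets, and the bound in (c) holds for all closed sets.

**(f)** Suppose $\dim\mathcal X=\infty$ and $\mathbb Ee^{\sigma S+\sigma\|X\|}<\infty$ for all $\sigma>0$. Then $I_{\rm i}=I_{\rm s}=\Upsilon(1,\cdot)$, this function has compact level sets, and the bound in (c) holds for all closed sets.

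### Previous results

Borovkov and Mogulskii [3] proved a large deviation principle for real rewards under Cramér's moment condition. Lefevere, Mariani and Zambotti [9] and Mariani and Zambotti [10] studied empirical measures of renewal processes. Cattiaux, Colombani and Costa [4] applied that approach to real rewards with exponential moments. Zamparo removed the moment assumptions, first for lattice waiting times [11] and then in general [12].

To my knowledge, [12] contains the only previous proof of the full theorem. It imports three substantial results:

- Cramér's theorem in Banach spaces, in the Bahadur–Zabell form [1];
- exponential tightness of sample means in Banach spaces, which goes back to [8];
- Sion's minimax theorem.

It then proceeds through nine lemmas, supported by an appendix on Cramér's theory.

### What is new

The contribution is the proof, which uses none of these three results. It rests on two lemmas.

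Lemma 1 separates a point from one convex cone, built from bounded changes of measure and idle time. This gives a dual formula for $I_\ell$ and, at the same time, the changes of measure needed for the lower bound. Part (a) is then immediate, and (b) follows from the law of large numbers. The block of conditioned steps that [12] inserts to reach time $t$ is not needed.

Lemma 2 is an exponential estimate that is uniform in the dual variable. Parts (c)–(f) follow from it by Markov's or Jensen's inequality. It replaces the discretization of the last renewal time, the approximation by compact convex sets, the separate proof of (c) for $\ell_{\rm s}=\infty$, and the two separate tightness estimates in [12].

The Banach-space Cramér theorem comes out as the special case $S\equiv1$.

Several ingredients are known ideas:

- In finite dimensions, $\Upsilon$ and its dual description go back to the "second rate function" of [2]. For $\mathcal X=\mathbb R^d$ and $\ell=\ell_{\rm i}=\ell_{\rm s}$, formula (2) below is equivalent to [13, Proposition 2.1(ii)]. That paper also bounds moment generating functions of real additive functionals, but takes its lower bound from [12].
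- The entropy cost used below appears in [9, 10, 4].
- Lower bounds by change of measure are classical; see [8]. Cerf and Petit [5] use convex duality to shorten the proof of Cramér's theorem.
- Conditioning on a convex event and taking the mean is an idea of Csiszár [6].
- The use of an exponentially integrable seminorm with compact balls is due to de Acosta [7].

### Tools

Beyond basic measure theory and Jensen's inequality, we use only the Hahn–Banach theorem and the strong law of large numbers. We apply the strong law to integrable real variables and to bounded random vectors in a separable Banach space. The vector case follows from the real case: approximate the vector in $L^1$ by a finite-valued function of it, and apply the real law to the frequencies of the values and to the norm of the error.

## 2. The rate function: proof of (a)

Call a probability measure $\nu=f\mu$ a *tilt* if its density $f$ is bounded and vanishes outside a bounded set. Its mean and entropy are

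$$m(\nu)=\int z\,\nu(dz)\in(0,\infty)\times\mathcal X,\qquad h(\nu)=\int f\ln f\,d\mu=\int\ln f\,d\nu.$$

These integrals converge absolutely. The tilts form a nonempty convex set on which $m$ is affine and $h$ is convex. We have the Gibbs formula

$$\Lambda(\theta)=\sup_{\nu\text{ a tilt}}\{\theta(m(\nu))-h(\nu)\}.\tag{1}$$

Indeed, the expression in braces equals $\int\ln(e^\theta/f)\,d\nu$, which is at most $\Lambda(\theta)$ by Jensen's inequality. If $f$ is proportional to $e^\theta\mathbf 1_B$ for a large ball $B$, the expression equals $\ln\int_Be^\theta d\mu$, and this increases to $\Lambda(\theta)$ as $B\uparrow\mathcal E$.

In particular, (1) gives $0\le J(m(\nu))\le h(\nu)$.

A *plan* consists of a tilt $\nu$ and a number $\gamma>0$ such that

$$\gamma\,m(\nu)=(\beta,v)\quad\text{with }\beta\le1.$$

Its *target* is $v$, and its *$\ell$-cost* is $\gamma h(\nu)+(1-\beta)\ell$. A plan describes a way to make $W_t$ close to $tv$: take about $\gamma t$ steps with law $\nu$, then wait for the remaining time $(1-\beta)t$.

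**Lemma 1.** *Let $\ell\in[0,\infty]$ and $D_\ell=\{(\zeta,\varphi)\in\mathcal E^*:\Lambda(\zeta,\varphi)\le0,\ \zeta\le\ell\}$. For every $w\in\mathcal X$,*

$$I_\ell(w)=\sup_{(\zeta,\varphi)\in D_\ell}\{\zeta+\varphi(w)\}.\tag{2}$$

*If this value is finite, there is a sequence of plans whose targets tend to $w$ and whose $\ell$-costs have upper limit at most $I_\ell(w)$.*

*Proof.* Let $H$ be the supremum in (2). Since $0\in D_\ell$, we have $H\ge0$.

If $\theta=(\zeta,\varphi)\in D_\ell$, then $\gamma J(z/\gamma)\ge\theta(z)$ for all $z$ and all $\gamma>0$. Hence $\Upsilon\ge\theta$ by continuity of $\theta$, and so $\Upsilon(\beta,w)+(1-\beta)\ell\ge\zeta+\varphi(w)$ for $\beta\in[0,1]$. Thus $I_\ell(w)\ge H$, and we may assume $H<\infty$.

Consider the following nonempty subset of $\mathcal E\times\mathbb R$:

$$K=\Big\{\big(\gamma m(\nu)+(u,0),\ c\big):\ \nu\text{ a tilt},\ \gamma>0,\ u\ge0,\ \gamma h(\nu)+u\ell\le c<\infty\Big\}.$$

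It is stable under multiplication by positive scalars. It is also stable under addition: add the values of $\gamma$, $u$ and $c$, and use the tilt $(\gamma_1\nu_1+\gamma_2\nu_2)/(\gamma_1+\gamma_2)$. So $K$ is a convex cone.

We claim that $((1,w),H)$ lies in the closure of $K$. If not, Hahn–Banach gives $\theta=(\zeta,\varphi)$ and $a\in\mathbb R$ such that

$$\theta(z)\le ac\ \text{ for all }(z,c)\in K,\qquad \zeta+\varphi(w)>aH.$$

Letting $c\to\infty$ shows that $a\ge0$. Since $c\ge0$ on $K$, both inequalities survive a small increase of $a$. We may therefore assume $a>0$, and then rescale so that $a=1$.

Taking $\gamma=1$, $u=0$ and $c=h(\nu)$ gives $\Lambda(\theta)\le0$, by (1). If $\ell<\infty$, taking $\gamma=1$, $c=h(\nu)+u\ell$ and $u\to\infty$ gives $\zeta\le\ell$. So $\theta\in D_\ell$, and $\zeta+\varphi(w)>H$ contradicts the definition of $H$. This proves the claim.

Take points of $K$ converging to $((1,w),H)$, and divide each by its first real coordinate, which is positive and tends to $1$. We obtain points $((1,v_k),c_k)\in K$ with $v_k\to w$ and $c_k\to H$. By the definition of $K$, each comes from a plan with $\gamma_km(\nu_k)=(\beta_k,v_k)$ and $\ell$-cost at most $c_k$.

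Since $\Upsilon(\beta_k,v_k)\le\gamma_kJ(m(\nu_k))\le\gamma_kh(\nu_k)$, we have

$$\Upsilon(\beta_k,v_k)+(1-\beta_k)\ell\le c_k.$$

The left side is a lower semicontinuous function of $(\beta_k,v_k)\in[0,1]\times\mathcal X$, even when $\ell=\infty$. Passing to a subsequence along which $\beta_k$ converges gives $I_\ell(w)\le H$. Both assertions follow. ∎

By (2), each $I_\ell$ is a supremum of continuous affine functions. This proves **(a)**.

## 3. The lower bound: proof of (b)

By Lemma 1, it suffices to show that every plan $(\nu,\gamma)$ with $\gamma m(\nu)=(\beta,v)$ and $v\in G$ satisfies

$$\liminf_{t\to\infty}\frac1t\ln\mathbb P(W_t/t\in G)\ge-\gamma h(\nu)-(1-\beta)\ell_{\rm i}.\tag{3}$$

Write $\nu=f\mu$. Work on the sequence space, with $\mathbb P=\mu^{\otimes\mathbb N}$ and $\mathbb Q=\nu^{\otimes\mathbb N}$. The strong law gives

$$(T_n,Y_n)/n\to(\beta,v)/\gamma\qquad\mathbb Q\text{-a.s.}\tag{4}$$

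We use the usual change-of-measure bound. Let $\alpha>0$ and $n=\lceil\alpha t\rceil$, and let $A_t$ be events determined by $\xi_1,\dots,\xi_n$. Then

$$\mathbb Q(A_t)\to1\quad\Longrightarrow\quad\liminf_{t\to\infty}\frac1t\ln\mathbb P(A_t)\ge-\alpha h(\nu).\tag{5}$$

To see this, fix $\delta>0$ and let $B_t=\{\prod_{i\le n}f(\xi_i)\le e^{n(h(\nu)+\delta)}\}$. The law of large numbers for $\ln f(\xi_i)$ gives $\mathbb Q(B_t)\to1$. Therefore

$$e^{n(h(\nu)+\delta)}\,\mathbb P(A_t)\ge\mathbb Q(A_t\cap B_t)\to1,$$

and (5) follows on letting $\delta\downarrow0$.

Now fix $\varepsilon>0$.

*Case $\beta<1$.* Take $n=\lceil\gamma t\rceil$ and

$$A_t=\{(\beta-\varepsilon)t<T_n\le t,\ Y_n/t\in G\}.$$

By (4), $\mathbb Q(A_t)\to1$. If $A_t$ occurs and $S_{n+1}>(1-\beta+\varepsilon)t$, then $N_t=n$, so $W_t/t\in G$. By independence and (5), the left side of (3) is at least $-\gamma h(\nu)-(1-\beta+\varepsilon)\ell_{\rm i}$.

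*Case $\beta=1$.* Take $n=\lceil(\gamma+\varepsilon)t\rceil$ and

$$A_t=\{T_n>t,\ W_t/t\in G\}.$$

This event is determined by $\xi_1,\dots,\xi_n$. Since $N_t\to\infty$ and $T_{N_t}\le t<T_{N_t+1}$, (4) gives $N_t/t\to\gamma$ and hence $W_t/t\to v$, $\mathbb Q$-almost surely. It also gives $T_n/t\to1+\varepsilon/\gamma$. So $\mathbb Q(A_t)\to1$, and by (5) the left side of (3) is at least $-(\gamma+\varepsilon)h(\nu)$.

Letting $\varepsilon\downarrow0$ proves (3) in both cases, and hence **(b)**. ∎

## 4. The upper bounds

For a Borel set $F\subseteq\mathcal X$, write

$$U(F)=\limsup_{t\to\infty}\frac1t\ln\mathbb P(W_t/t\in F).$$

Then $U(F\cup F')=\max\{U(F),U(F')\}$.

Let $\Omega_t=\{N_t\le t^2\}$. By Markov's inequality,

$$\mathbb P(\Omega_t^c)\le\mathbb P(T_{\lceil t^2\rceil}\le t)\le e^t\,(\mathbb Ee^{-S})^{t^2}.$$

Since $\mathbb Ee^{-S}<1$, this decays faster than any exponential in $t$. So $U(F)$ is unchanged if we intersect the event $\{W_t/t\in F\}$ with $\Omega_t$.

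Call $q:\mathcal X\to(-\infty,\infty]$ *sublinear* if $q(0)=0$, $q(x+y)\le q(x)+q(y)$, and $q(ax)=aq(x)$ for $a>0$. Linear functionals are sublinear.

**Lemma 2.** *For each real number $\ell\le\ell_{\rm s}$ there is a function $C_\ell(t)=e^{o(t)}$ with the following property. Whenever $\zeta\le\ell$ and $q$ is Borel and sublinear with $\mathbb Ee^{\zeta S+q(X)}\le1$,*

$$\mathbb E\big[e^{\zeta t+q(W_t)};\,\Omega_t\big]\le C_\ell(t)\qquad\text{for all }t>0.\tag{6}$$

*Proof.* Let $\tau(u)=\mathbb P(S>u)$ and $M(t)=\sup_{0\le u\le t}e^{\ell u}\tau(u)\ge1$. Since $\ell\le\ell_{\rm s}$, we have $e^{\ell u}\tau(u)=O(e^{\varepsilon u})$ for every $\varepsilon>0$. Hence $M(t)=e^{o(t)}$.

For each $n\ge0$, conditioning on $\xi_1,\dots,\xi_n$ gives

$$\begin{aligned}\mathbb E\big[e^{\zeta t+q(W_t)};\,N_t=n\big]&=\mathbb E\big[e^{\zeta T_n+q(Y_n)}\,e^{\zeta(t-T_n)}\tau(t-T_n);\ T_n\le t\big]\\&\le M(t)\,\big(\mathbb Ee^{\zeta S+q(X)}\big)^n\le M(t).\end{aligned}$$

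Sum over $n\le t^2$ and take $C_\ell(t)=(t^2+1)M(t)$. ∎

Apply the lemma with $\ell=\zeta$ and use Markov's inequality. For every real $\zeta\le\ell_{\rm s}$ and every Borel sublinear $q$ with $\mathbb Ee^{\zeta S+q(X)}\le1$, we obtain

$$U\big(\{w:\zeta+q(w)>\lambda\}\big)\le-\lambda\qquad\text{for all }\lambda\in\mathbb R.\tag{7}$$

### Compact sets: proof of (c)

Let $\lambda<\inf_FI_{\rm s}$ be real. By (2), the open sets $\{w:\zeta+\varphi(w)>\lambda\}$ with $(\zeta,\varphi)\in D_{\ell_{\rm s}}$ cover $F$. Finitely many of them suffice, so (7) gives $U(F)\le-\lambda$. Let $\lambda\uparrow\inf_FI_{\rm s}$. ∎

### Convex sets: proof of (d)

The three classes of sets in (d) share a standard property: *if a bounded random vector $V$ lies in $F$ almost surely, then $\mathbb EV\in F$.*

To check this, translate so that $\mathbb EV=0$, and suppose $0\notin F$. If $F$ is open or closed, Hahn–Banach gives $\varphi\in\mathcal X^*$ with $\varphi<0$ on $F$, which contradicts $\mathbb E\varphi(V)=0$. In finite dimensions, use induction on the dimension, the case of dimension zero being trivial. There is $\varphi\ne0$ with $\varphi\le0$ on $F$. Since $\mathbb E\varphi(V)=0$, we have $V\in F\cap\ker\varphi$ almost surely, and the induction hypothesis gives $0\in F$.

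Now put $\ell=I_{\rm s}(0)$. By (2),

$$\ell=\sup\{\zeta:(\zeta,\varphi)\in D_{\ell_{\rm s}}\}\le\ell_{\rm s}.$$

Either hypothesis of (d) makes $\ell$ finite. So (6) holds with $q=\varphi$ for all $(\zeta,\varphi)\in D_{\ell_{\rm s}}$, with the same function $C_\ell$.

Fix $t,R>0$ and let $A=\Omega_t\cap\{W_t/t\in F,\ \|W_t\|\le R\}$. If $\mathbb P(A)>0$, the point $w=\mathbb E[W_t/t\mid A]$ lies in $F$. For every $(\zeta,\varphi)\in D_{\ell_{\rm s}}$, Jensen's inequality and (6) give

$$\mathbb P(A)\,e^{t(\zeta+\varphi(w))}\le\mathbb E\big[e^{\zeta t+\varphi(W_t)};\,A\big]\le C_\ell(t).$$

Optimizing over $(\zeta,\varphi)$ and using (2), we get

$$\mathbb P(A)\le C_\ell(t)\,e^{-tI_{\rm s}(w)}\le C_\ell(t)\,e^{-t\inf_FI_{\rm s}}.$$

The final bound is trivial if $\mathbb P(A)=0$. Letting $R\to\infty$ and then $t\to\infty$ gives $U(F)\le-\inf_FI_{\rm s}$. ∎

### Closed sets: proof of (e) and (f)

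We first find a number $\zeta\le0$ and a function $q:\mathcal X\to[0,\infty]$, which is a supremum of continuous seminorms, such that

$$\mathbb Ee^{\zeta S+q(X)}<\infty\qquad\text{and}\qquad\{q\le r\}\text{ is compact for every real }r.\tag{8}$$

Such a $q$ is Borel and sublinear. In case (e), take the given $\zeta$ and $q=\sigma\|\cdot\|$.

In case (f), take $\zeta=0$. Fix a dense sequence in $\mathcal X$, and let $d_n(x)$ be the distance from $x$ to the span of its first $n$ terms. Each $d_n$ is a seminorm bounded by $\|\cdot\|$, and $d_n\to0$ pointwise. By dominated convergence, for each $k\ge1$ we can choose $n_k$ with $\mathbb E[e^{kd_{n_k}(X)}-1]\le2^{-k}$. Set

$$q(x)=\max\Big\{\|x\|,\ \sup_{k\ge1}k\,d_{n_k}(x)\Big\}.$$

Then $e^{q(X)}\le e^{\|X\|}+\sum_k(e^{kd_{n_k}(X)}-1)$, which is integrable. The set $\{q\le r\}$ is closed and bounded, and for every $k$ it lies within distance $r/k$ of a finite-dimensional subspace. It is therefore totally bounded, hence compact. This proves (8).

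The rest of the argument is common to both cases. Since $S>0$, dominated convergence lets us decrease $\zeta$ until $\mathbb Ee^{\zeta S+q(X)}\le1$. Each set $L_\lambda=\{w:\zeta+q(w)\le\lambda\}$ is compact. For closed $F$, part (c) and (7) give

$$U(F)\le\max\{U(F\cap L_\lambda),\,U(L_\lambda^c)\}\le\max\{-\inf_FI_{\rm s},\,-\lambda\}.$$

Letting $\lambda\to\infty$ proves the upper bound for closed sets.

By Hahn–Banach, applied to each of its seminorms, $q$ is the supremum of the functionals $\varphi\in\mathcal X^*$ with $\varphi\le q$. For each such $\varphi$, the pair $(\zeta,\varphi)$ belongs to every $D_\ell$. So (2) gives $I_\ell\ge\zeta+q$. The level set $\{I_\ell\le\lambda\}$ is thus a closed subset of $L_\lambda$, and is compact.

Finally, in case (f), $\mathbb P(S>s)\le e^{-\sigma s}\,\mathbb Ee^{\sigma S}$ for every $\sigma>0$. Hence $\ell_{\rm i}=\ell_{\rm s}=\infty$ and $I_{\rm i}=I_{\rm s}=\Upsilon(1,\cdot)$. This completes the proof of the theorem. ∎

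**Remark.** In case (f), the moments of $S$ were used only in the last paragraph. Compactness of the level sets of $I_{\rm i}$ and $I_{\rm s}$, and the upper bound for closed sets, therefore hold for arbitrary waiting times as soon as $\mathbb Ee^{\sigma\|X\|}<\infty$ for all $\sigma>0$.
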